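\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\mathsf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\ff}{\mathsf f}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

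\title{\textbf{Stability of 3D Stratified Plane Couette Flow:\\ Wave Action, Potential Vorticity and the Threshold $\nu^{2/3}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the 3D Boussinesq system on $\T\times\R\times\T$ near the Couette flow $(y,0,0)$ with the stable stratification $\alpha z$. For every $\alpha>0$ we prove global stability, inviscid damping and enhanced dissipation for perturbations of size $\nu^{2/3}|\log\nu|^{-8}$ in a fixed Sobolev space. The previous threshold, due to Yao, was $\nu^{7/6+\sqrt2/3}$, or $\nu^{1+\sqrt2/3}$ for data that suppress the linear lift-up effect. We use more derivatives, but no integrability, moment or cancellation condition. We also show that the maximal amplification in $L^\infty$ is of order exactly $\nu^{-1/2}$, so the threshold exponent lies between $1/2$ and $2/3$. The proof combines an energy built on the wave action, the full nonlinear potential vorticity, and a partial normal form for the zero modes.
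\end{abstract}

\tableofcontents

\section{Introduction}

We study the Boussinesq equations with equal viscosity and thermal diffusivity $\nu>0$,
\begin{equation}\label{bou}
\partial_tV+V\cdot\nabla V+\nabla P=\nu\Delta V+\Theta\vec e_3,\qquad \nabla\cdot V=0,\qquad \partial_t\Theta+V\cdot\nabla\Theta=\nu\Delta\Theta,
\end{equation}
near the steady state $V^*=(y,0,0)$, $\Theta^*=\alpha z$, where $\alpha>0$. Put $N=\sqrt\alpha$, $V=V^*+u$ and $\Theta=\Theta^*+Nb$. The perturbation $U=(u,b)$ is defined on $\T\times\R\times\T$ and satisfies
\begin{equation}\label{pert}
\left\{\begin{aligned}
&(\partial_t+y\partial_x+u\cdot\nabla-\nu\Delta)u+u_2\vec e_1+\nabla P'=Nb\,\vec e_3,\qquad \nabla\cdot u=0,\\
&(\partial_t+y\partial_x+u\cdot\nabla-\nu\Delta)b=-Nu_3.
\end{aligned}\right.
\end{equation}

The transition threshold problem asks for the least $\gamma$ such that data of size $\nu^\gamma$ stay close to the steady state. For the 3D Navier--Stokes equations, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le3/2$ in Sobolev spaces, and Wei and Zhang \cite{WZ} proved $\gamma\le1$. Smaller exponents are known when waves remove the lift-up effect. For stratification parallel to the shear, Coti Zelati, Del Zotto and Widmayer \cite{CDW} obtained $11/12$, and Chen and Zhang \cite{CZ} obtained $2/3$, up to a logarithm, on $\T\times\R^2$. With a Coriolis force, Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} obtained $5/6$ on $\T\times\R\times\T$ and $2/3+$ on $\T\times\R^2$. For \eqref{pert} with an added Coriolis force of strength $\beta$, where $\beta(\beta-1)>1/4$ and $\beta(\beta-1)\ne\alpha$, Huang, Luo, Sun, Wu and Xu \cite{HLSWX} recently reached $2/3$ up to a logarithm. None of these results applies to \eqref{pert}, in which lift-up is present.

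\subsection{Shear perpendicular to the stratification}

Bakas and Farrell \cite{BF} analyzed the transient growth of gravity waves in this geometry and their interaction with potential vorticity (PV). The nonlinear problem was treated by Yao \cite{Yao}, using the linearized PV. For $\alpha\sim1$ and data in $H^{s+1}\cap W^{s+4,1}$, $s\ge4$, the threshold found there is $\nu^{7/6+\sqrt2/3}\approx\nu^{1.64}$. It improves to $\nu^{1+\sqrt2/3}\approx\nu^{1.47}$ under zero-average and moment conditions, or when $\alpha\gtrsim\nu^{-2/3}$. To our knowledge these are the best available results for \eqref{pert}. Yao also identified a wave--shear coupled lift-up effect, and asked whether a better energy for the non-zero modes could overcome their unfavorable structure. We construct such an energy.

\subsection{Main results}

Write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$.

\begin{theorem}[Nonlinear stability]\label{main}
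Let $\alpha>0$. There are $\nu_0,c,C>0$, depending only on $\alpha$, with the following property. If $0<\nu\le\nu_0$, $\nabla\cdot u_{\rm in}=0$ and
\[
\ep:=\|U_{\rm in}\|_{H^{100}}\le\nu^{2/3}|\log\nu|^{-8},
\]
then the solution of \eqref{pert} is global, and the following estimates hold for all $t\ge0$.
\begin{itemize}
\item \textbf{Inviscid damping and enhanced dissipation.}
\begin{equation}\label{m1}
\la t\ra\|(u_1,u_2)_{\neq}\|_{L^2}+\|(u_3,b)_{\neq}\|_{L^2}\le C\ep\,e^{-c\nu^{1/3}t}.
\end{equation}
\item \textbf{Zero modes.}
\begin{equation}\label{m2}
\|(u_2,u_3,b)_0\|_{H^{80}}+\|\partial_yu_{1,0}\|_{H^3}+\nu\|u_{1,0}\|_{H^{70}}\le C\ep.
\end{equation}
\item \textbf{Uniform closeness.} $\|U(t)\|_{L^\infty}\le C\nu^{-1/2}\ep$, and $\|U(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness of the lift-up bound]\label{lower}
Let $\alpha>0$. There are $\nu_0,c>0$ such that, whenever $0<\nu\le\nu_0$ and $0<\ep\le(\nu|\log\nu|)^{1/2}$, some smooth solution of \eqref{pert} satisfies
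\[
\|U_{\rm in}\|_{H^{100}}=\ep,\qquad \sup_{t\ge0}\|u_1(t)\|_{L^\infty}\ge c\,\nu^{-1/2}\ep.
\]
\end{theorem}

\begin{remark}
If stability means remaining in a small $L^\infty$ neighborhood of the steady state, the two theorems give $1/2\le\gamma\le2/3$. We do not determine the exact exponent. Theorem \ref{main} shows that stratification lowers the exponent below the Navier--Stokes value $1$ even though it does not remove lift-up.
\end{remark}

\begin{remark}
Our class of data and that of \cite{Yao} are not nested. We need no $L^1$, moment or zero-average condition, but we use more derivatives. We have not tried to optimize the numbers $100$ and $8$. We keep $\alpha$ fixed, and we do not claim the dispersive decay that \cite{Yao} derives from $L^1$ data.
\end{remark}

\subsection{Notation}

Implicit constants depend only on $\alpha$, and $\nu$ is always sufficiently small. We set
\[
u_\perp=(u_2,u_3),\qquad X=(u_2,u_3,b),\qquad v=u_{1,0},\qquad \lambda=|\log\nu|,\qquad T=\nu^{-1/3}\lambda^2.
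\]
A vector $G\in\mathbb C^4$ is split as $(G_1,G_X)$, and the Leray projection $\PP$ acts on its first three components. The Fourier variable is $\xi=(k,\eta,l)\in\mathbb Z\times\R\times\mathbb Z$. Norms and convolutions of functions of $\xi$ use counting measure in $k$ and $l$. We write
\[
p=|\xi|^2,\qquad \rho=\la\xi\ra,\qquad h=|(k,\eta)|,\qquad m=\la k,l\ra.
\]
For $f=f(y,z)$, the Cauchy--Schwarz inequality in $\eta$ and then in $l$ gives
\begin{equation}\label{agmon}
\|\rho^j\hat f\|_{L^1}\lesssim\|f\|_{H^{j+1}}^{1/2}\|\partial_yf\|_{H^{j+1}}^{1/2}.
\end{equation}
We use the standard local theory. There is a unique local solution in $C_tH^{100}\cap L^2_tH^{101}$, it is smooth for $t>0$, and it continues as long as $\|\nabla U\|_{L^\infty}$ is bounded.

\subsection{Main difficulties and proof strategy}

A non-zero mode with $|l|\gg|k|$ grows transiently near $\eta=0$, and any excess in the weights that compensate for this growth costs a power of $\nu$. In Section \ref{linear} we build an energy which follows the wave action (energy divided by frequency, cf.\ \cite{BF}) for $|\eta|\gtrsim|kl|^{1/2}$, and which gives $u_1$ a small weight for $|\eta|\lesssim|kl|^{1/2}$. As in \cite{Yao}, it contains a cross term and is coupled to the PV. However, we evolve Ertel's full PV instead of its linearization. This eliminates the quadratic stretching terms. For $t\le T$ we then close a Sobolev estimate in the moving frame (Section \ref{short}).

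After time $T$ the non-zero modes are smaller than any power of $\nu$. We treat the zero modes by a partial normal form, in the spirit of Ionescu and Pusateri \cite{IP}. The same scheme, including the switching time, the use of group velocities and the condition $\ep^{3/2}\ll\nu$, appears in \cite{HLSWX} for the rotating system. Here the wave frequency vanishes at $\eta=0$. This calls for a different resonance analysis (Appendix \ref{app}), and it lets the streak $v$ grow to size $\ep/\nu$ in $L^2$. The PV keeps $\partial_yv$ of size $\ep$, so that $v$ stays small in $L^\infty$ (Section \ref{zero}). A commutator estimate shows that such a streak does not destabilize the non-zero modes (Section \ref{late}). Theorem \ref{lower} is proved in Section \ref{liftup}.

\section{Linear analysis and potential vorticity}\label{linear}

\subsection{A symmetrizer for the non-zero modes}

In Fourier variables, \eqref{pert} reads
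\begin{equation}\label{four}
(\partial_t-k\partial_\eta+\nu p)\hat U=\mathcal A\hat U-\PP\,\widehat{u\cdot\nabla U},
\end{equation}
where
\[
\mathcal AU=(-u_2\vec e_1+\varpi\xi+Nb\vec e_3,\,-Nu_3),\qquad \varpi=\frac{2ku_2-Nlb}{p}.
\]
For all $\xi$ define positive weights by
\[
a^2=\la k\ra m+\frac{m^2}{T^2},\qquad q^2=\eta^2+a^2,\qquad \Lambda=\frac\rho q.
\]
Regarding $l$ as a real variable, we have
\begin{equation}\label{basic}
\la k\ra\le a\lesssim m,\qquad \la h\ra\le q\lesssim\rho,\qquad \Lambda\approx1+\frac mq\lesssim T,\qquad |\nabla_{\eta,l}a|+|\nabla_{\eta,l}q|\lesssim1.
\end{equation}
In the rest of this section $k\ne0$. Put $g=|k|a/q^2\le|k|/q$. Then
\begin{equation}\label{cap}
\frac{a^3}{\rho q^2}\lesssim g+\nu^{4/3}p.
\end{equation}
Indeed, $a^2\lesssim|k|\rho$ if $m\le T^2$, while $\nu^{4/3}p\gtrsim1$ if $m>T^2$.

For a vector $U=(u,b)\in\mathbb C^4$ set
\begin{gather*}
\ee(U)=\Lambda\big(|X|^2-\beta\re(b\bar u_2)\big)+\chi\Lambda^{-1}|u_1|^2,\qquad \beta=\frac{kl}{N\eta^2+a^2},\qquad \chi=\frac{a^6}{q^6},\\
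|U|_\Lambda^2=\Lambda|X|^2+\Lambda^{-1}|u_1|^2,\qquad K=i(ku_2-\eta u_1-lb/N),\qquad J=\frac{|K|}{(\rho q)^{1/2}}.
\end{gather*}
Since $|\beta|\le1$, we have $\ee(U)\approx\Lambda|X|^2+\chi\Lambda^{-1}|u_1|^2$. Also $|\beta|\lesssim a^2/q^2$.

\begin{lemma}\label{symm}
Suppose that $\xi\cdot u=0$. Then
\begin{equation}\label{coer}
|U|_\Lambda\lesssim\ee^{1/2}+J,
\end{equation}
and along the flow $\dot\eta=-k$, $\dot U=\mathcal AU$,
\begin{equation}\label{edot}
|\dot\ee|\lesssim(g+\nu^{4/3}p)\,\ee+\frac{|k|}q\,\ee^{1/2}J.
\end{equation}
\end{lemma}

\begin{proof}
If $|\eta|\le a$, then $\chi\approx1$ and \eqref{coer} is clear. If $|\eta|\ge a$, it follows from
\begin{equation}\label{u1}
u_1=\eta^{-1}(ku_2-lb/N+iK).
\end{equation}
Put $Z=\ee^{1/2}|U|_\Lambda$, so that $|X||u_1|+\Lambda|X|^2\lesssim Z$. Call a term negligible if it is bounded by the right side of \eqref{edot}. By \eqref{coer}, $gZ$ is negligible.

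We have $|\dot u_1|\lesssim|X|$, and $\chi\Lambda^{-1}|u_1||X|\lesssim a^3\rho^{-1}q^{-2}\ee$ is negligible by \eqref{cap}. The logarithmic derivatives of $\Lambda,\chi,\beta$ are $O(|k|/q)$. Hence the terms in which $\chi\Lambda^{-1}$ or $\Lambda\beta$ is differentiated are $O(gZ)$. Next, incompressibility gives
\begin{align*}
\frac d{dt}|X|^2&=-2k\re(\varpi\bar u_1)=\frac{2Nkl}p\re(b\bar u_1)-\frac{4k^2}p\re(u_2\bar u_1),\\
(\eta^2+l^2)\re(u_2\bar u_3)&=-\eta l|u_\perp|^2-k\re\big(u_1\overline{(lu_2+\eta u_3)}\big).
\end{align*}
Since $\frac d{dt}\re(b\bar u_2)=-N\re(u_2\bar u_3)+\eta\re(b\bar\varpi)$, the second identity implies
\[
\Lambda\frac d{dt}\re(b\bar u_2)=\frac{N\eta l}p\Lambda\big(|u_\perp|^2-|b|^2\big)+O\Big(\frac{|k|}qZ\Big).
\]
Both $\Lambda k^2/p$ and $|\beta k|/q$ are $O(g)$. Up to negligible terms, therefore,
\begin{equation}\label{three}
\dot\ee=\dot\Lambda|X|^2+\frac{2Nkl}p\Lambda\re(b\bar u_1)-\beta\frac{N\eta l}p\Lambda\big(|u_\perp|^2-|b|^2\big).
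\end{equation}
Each of these terms is $O(|k|Z/q)$, which is negligible when $|\eta|\le a$. When $|\eta|\ge a$, put $\omega_*=kl^2/(p\eta)$. Then
\[
\frac{\dot\Lambda}\Lambda=\frac{k\eta(m^2-a^2)}{\rho^2q^2}=\omega_*+O(g),\qquad \beta\frac{N\eta l}p=\omega_*+O(g).
\]
By \eqref{u1}, the middle term of \eqref{three} is $-2\omega_*\Lambda|b|^2+O(g\ee+|k|q^{-1}\ee^{1/2}J)$. What remains is $\omega_*\Lambda(|X|^2-2|b|^2-|u_\perp|^2+|b|^2)=0$.
\end{proof}

We record two further properties. First, the gradient part of $G\in\mathbb C^4$ has size $O(|G_X|+|kG_1|/\rho)$. Hence
\begin{equation}\label{proj}
\ee(\PP G)^{1/2}\lesssim\Lambda^{1/2}\Big(|G_X|+\Big(|k|+\frac{a^3}{q^2}\Big)\frac{|G_1|}\rho\Big)\lesssim|G|_\Lambda.
\end{equation}
Second, suppose that $\xi$ and $\xi'$ have the same $k$, and let $r=\la\xi-\xi'\ra$. Each of $\rho,h,a,q$ changes by at most a factor $Cr$ between $\xi$ and $\xi'$, so
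\begin{equation}\label{shift}
|G|_{\Lambda(\xi)}\lesssim r|G|_{\Lambda(\xi')},\qquad \ee_\xi(G)^{1/2}\lesssim r^7\ee_{\xi'}(G)^{1/2}.
\end{equation}

\subsection{The nonlinear potential vorticity}

Let $\omega=\nabla\times u$. Ertel's PV is proportional to $(\omega-\vec e_3)\cdot(N\vec e_3+\nabla b)=N(Q-1)$, where
\[
Q=K+R,\qquad K=\omega_3-N^{-1}\partial_zb,\qquad R=N^{-1}\omega\cdot\nabla b.
\]
The Fourier transform of $K$ is the quantity used above. In the equations for $\nabla\times V$ and $\nabla\Theta$ the stretching terms cancel in the scalar product, and the buoyancy torque is orthogonal to $\nabla\Theta$. Thus
\begin{equation}\label{pv}
(\partial_t+y\partial_x+u\cdot\nabla-\nu\Delta)Q=S:=-\frac{2\nu}N\sum_j\dv(\partial_jb\,\partial_j\omega).
\end{equation}
For an interaction $\xi=\xi'+\xi''$ between $u$ and $b$, the integrands of $\hat R$ and $\hat S$ are, up to constants,
\begin{equation}\label{RS}
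(\xi'\times\xi'')\cdot\hat u\;\hat b\qquad\text{and}\qquad\nu\,(\xi'\cdot\xi'')\,(\xi'\times\xi'')\cdot\hat u\;\hat b .
\end{equation}
Note that $\xi'\times\xi''=\xi\times\xi''=\xi'\times\xi$.

Define $\psi$ by $\psi(0)=0$ and
\[
\psi'(\sigma)=\lambda^{-1}\la\sigma\ra^{-1-1/\lambda}+\frac{\nu^{1/3}}{1+\nu^{2/3}\sigma^2}.
\]
The second term is the enhanced dissipation weight of \cite{BGM}, and the first is a variant of a weight in \cite{LSWWZ}. With a large constant $C_1$, put
\[
\mathfrak m=\exp\big(C_1\operatorname{sgn}(k)\arctan(\eta/a)+\psi(\eta/k)\big)\approx1,\qquad d=g+\psi'(\eta/k)+\nu p.
\]
We have
\begin{equation}\label{dlow}
\nu^{1/3}\lesssim d,\qquad |k|/h\lesssim\lambda d,\qquad \nu^{1/2}|k|\lesssim\lambda d.
\end{equation}
For the first bound, distinguish whether $|\eta/k|\le\nu^{-1/3}$. For the second, distinguish whether $h/|k|\le\nu^{-1}$. The third follows from the second if $h\le\nu^{-1/2}$, and from $d\ge\nu h^2$ otherwise.

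Our energy density is
\[
\nn^2=\mathfrak m\big(\ee(\hat U)+|\hat Q|^2\big)=\big\la\sM(\xi)(\hat U,\hat Q),(\hat U,\hat Q)\big\ra,
\]
where $\sM$ is a real, positive definite $5\times5$ matrix. By \eqref{basic} and $\psi'\lesssim\la\sigma\ra^{-1}$, its entries are controlled through
\begin{equation}\label{symbol}
|\nabla_{\eta,l}\mathfrak m|+|\nabla_{\eta,l}\log\Lambda|+|\nabla_{\eta,l}\beta|+|\nabla_{\eta,l}\chi|\lesssim1/h.
\end{equation}

\begin{proposition}\label{energy}
Let $F=-\PP\,\widehat{u\cdot\nabla U}$, $F_Q=\hat S-\widehat{u\cdot\nabla Q}$ and $J_R=\Lambda^{1/2}|\hat R|/\rho$. For $k\ne0$,
\[
(\partial_t-k\partial_\eta)\nn^2+d\,\nn^2\le C\frac{|k|}q\,\nn J_R+2\re\big\la\sM(\hat U,\hat Q),(F,F_Q)\big\ra.
\]
\end{proposition}

\begin{proof}
We have $J\le J_R+C|\hat Q|/q$, $|k|/q^2\le g$, and $-k\partial_\eta\mathfrak m=-(C_1g+\psi')\mathfrak m$. Apply \eqref{edot} and choose $C_1$ large.
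\end{proof}

\begin{remark}
In the linearized problem $Q=K$ and the right side is absent. This gives $\|X_{\neq}(t)\|_{L^2}\lesssim e^{-\nu t^3/24}\|U_{\rm in}\|_{H^1}$. The corresponding estimate in \cite{Yao} uses about $2.315$ derivatives.
\end{remark}

\section{Nonlinear stability of the plane Couette flow}

Throughout this section $\ep>0$ is as in Theorem \ref{main}.

\subsection{The interval $[0,T]$}\label{short}

With a small constant $c_0>0$, let
\begin{gather*}
\la\xi\ra_t=\la k,\eta+kt,l\ra,\qquad \varphi=\exp(c_0\nu^{1/3}t\one_{k\ne0}),\qquad \sA=\varphi\la\xi\ra_t^{99},\\
w=\Big(1+\frac m{q+T}\Big)^{1/2},\qquad \tau=\la t\ra+\frac ma.
\end{gather*}
For $t\le T$,
\begin{equation}\label{wL}
w^2\lesssim\Lambda\lesssim w^2(1+T/q),\qquad \tau\lesssim T.
\end{equation}
For $k=0$ we define $\nn=w(|\hat X|+|\hat u_1|/\tau)+|\hat Q|$ and $d=\nu p$. On an interval $[0,T']\subset[0,T]$ put
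\[
\cB=\|\sA\nn\|_{L^\infty_tL^2}+\|d^{1/2}\sA\nn\|_{L^2_tL^2}.
\]

\begin{proposition}\label{phase1}
The solution exists on $[0,T]$, and $\cB\lesssim\ep$ there.
\end{proposition}

Initially $\|\sA\nn\|_{L^2}\lesssim\ep$. By continuity, it suffices to prove $\cB\lesssim\ep$ under the bootstrap assumption $\cB\le\lambda^{1/2}\ep$. This assumption implies
\begin{equation}\label{boot1}
\lambda^3T^2\cB\le\lambda^{-1/2}.
\end{equation}

\begin{lemma}\label{low}
Write $\|f\|_j=\|\varphi\la\xi\ra_t^j\hat f\|_{L^2}$. Then
\[
\|(X,Q)\|_{99}+\la t\ra^{-1}\|u_1\|_{98}+\|\partial_yu_1\|_{97}+\la t\ra\|(u_1,u_2)_{\neq}\|_{95}\lesssim\cB.
\]
\end{lemma}

\begin{proof}
The first term is controlled by definition. We have $|\hat u_1|\lesssim\la t\ra\la\xi\ra_t\nn$, by incompressibility if $k\ne0$ and by the definition of $\tau$ if $k=0$. This gives the second term.

The norms $\|\cdot\|_j$, $j\ge2$, are algebra norms. Each derivative costs one unit of $j$, and $\partial_y$ costs in addition a factor $\la t\ra$. Each term of $R$ contains at most one $\partial_y$ and at most one $u_1$, so $\|R\|_{97}\lesssim\la t\ra^2\cB^2\lesssim\cB$. The third term is now bounded using
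\begin{equation}\label{dyu}
\partial_yu_1=\partial_xu_2-N^{-1}\partial_zb-Q+R.
\end{equation}
When $k\ne0$ and $|\eta|\le1$, we have $|\hat u_1|\lesssim m|\hat X|$. Hence $\|\la\partial_y\ra u_{1,\neq}\|_{97}\lesssim\cB$, and incompressibility gives $\|\la\partial_y\ra u_{2,\neq}\|_{96}\lesssim\cB$. Finally, $\la t\ra\lesssim\la\eta\ra\la\xi\ra_t$ for $k\ne0$.
\end{proof}

The low-frequency factor of a product will be measured by
\[
\cV=\one_{k=0}\,\rho^{10}|\hat u_1|,\qquad \cL=\varphi\la\xi\ra_t^{10}\big(|\hat X|+|\hat Q|+\one_{k\ne0}|\hat u_1|\big)+\la t\ra^{-1}\cV.
\]
Lemma \ref{low} and \eqref{agmon} give
\begin{equation}\label{LV}
\|\cL\|_{L^1}\lesssim\cB,\qquad \|\cV\|_{L^1}\lesssim T^{1/2}\cB.
\end{equation}
The high-frequency factor will be measured by
\[
\cH=\sA\big[(\rho+T)(w|\hat X|+|\hat Q|)+w\vartheta|\hat u_1|\big],\qquad
\vartheta=\begin{cases}q,&k\ne0,\\ |\eta|+(\rho+T)/\tau,&k=0.\end{cases}
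\]
In both cases,
\begin{equation}\label{theta}
\la h\ra\lesssim\vartheta,\qquad \rho+T\lesssim T\vartheta.
\end{equation}

In every product we write $\xi=\xi'+\xi''$, labelled so that $r:=\la\xi''\ra_t\le\la\xi'\ra_t$. Primes denote evaluation at $\xi'$ or $\xi''$. We call the two factors high and low. Then
\[
\sA\lesssim\sA'\varphi'',\qquad m''\le r,\qquad |\eta''|\lesssim r\la t\ra,\qquad \rho''\lesssim rT,
\]
and $\rho''=r$ if $k''=0$. Consequently each of $m$, $a$, $\rho+T$, $q+T$, $w$ changes by at most a factor $Cr$ between $\xi$ and $\xi'$, and $\tau$ changes by at most $Cr^2$.

\begin{lemma}\label{high}
$\|\cH\|_{L^2_tL^2}\lesssim T^{3/2}\cB$.
\end{lemma}

\begin{proof}
If $k\ne0$, then \eqref{coer} and \eqref{wL} give $w|\hat X|\lesssim\nn$ and $wq|\hat u_1|\lesssim\rho\nn+w|\hat K|$. If $k=0$, then $|\eta\hat u_1|\lesssim m|\hat b|+|\hat K|$. Since $K=Q-R$ and $w\lesssim\rho$,
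\[
\cH\lesssim\sA\big[(\rho+T)\nn+w|\hat R|\big].
\]
The first term has norm $O(T^{3/2}\cB)$, because $\nu^{-1/2}\le T^{3/2}$.

The symbol of $R$ is bounded by $\rho'\rho''$, and $\sA'w'\rho'|\hat U'|\lesssim T\cH'$ by \eqref{theta}. If the low factor is $v$, then the high factor is $b$ and $\rho''=r$, so no power of $T$ is lost. Therefore
\[
\sA w|\hat R|\lesssim\cH*(T^2\cL+\cV).
\]
By \eqref{LV} and \eqref{boot1}, this term can be absorbed.
\end{proof}

Let $G=u\cdot\nabla U$, and define
\[
\ff=|\widehat{u\cdot\nabla Q}|+|\hat S|+\begin{cases}\ee(\PP\hat G)^{1/2}+\Lambda^{1/2}\dfrac{|k|}{\rho q}|\hat R|,&k\ne0,\\[2mm] w\big(|\hat G_X|+|\hat G_1|/\tau\big),&k=0.\end{cases}
\]

\begin{lemma}\label{forcing}
With $\varsigma=1+\one_{k\ne0}(T/q)^{1/2}$,
\[
\sA\ff\lesssim\varsigma\,\cH*\cL+|k|\,(\sA\nn)*\cV+\nu|\xi|\,\cH*(T^2\cL+\cV).
\]
\end{lemma}

\begin{proof}
\emph{The term $S$.} In \eqref{RS} we have $|\xi'\times\xi''|\le|\xi|\rho''$ and $|\xi'\cdot\xi''|\lesssim r(T|\eta'|+\rho')$. By \eqref{theta}, $\sA'(T|\eta'|+\rho')|\hat U'|\lesssim T\cH'$. If the low factor is $v$, the high factor is $b$ and the symbol is $O(\nu|\xi|r^2\rho')$. This gives the last term of the lemma.

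\emph{The other terms, when the low factor is $v$.} Here $k=k'$. The contributions to $\hat G$ are
\[
ik\hat v''\hat U'\qquad\text{and}\qquad i\hat v''(\xi''\cdot\hat u')\vec e_1,
\]
and $|\xi\cdot\hat u'|=|\xi''\cdot\hat u'|\le r|\hat X'|$. Suppose that $k\ne0$. By \eqref{proj} and \eqref{shift},
\[
\ee(\PP\hat U')^{1/2}\lesssim\ee_\xi(\hat U')^{1/2}+\Lambda^{1/2}r|\hat X'|\lesssim r^7\nn',
\]
and the second contribution costs $r^2|\hat v''|\nn'$. The term $u\cdot\nabla Q$ contributes $|k\hat v''\hat Q'|$. The symbol of $R$ is $O(r\rho)$, so $R$ costs $r^2|\hat v''|\nn'$. All of these are covered by $|k|(\sA\nn)*\cV$. If $k=0$, only the second contribution to $\hat G$ survives. It is divided by $\tau\ge\la t\ra$, and so is covered by $\cH*\cL$.

\emph{The other terms, when the low factor is not $v$.} The low factor, multiplied by $\varphi''r^{10}$, is then bounded by $\cL''$. The prefactor $\Lambda^{1/2}$ or $w$ in $\ff$ is $O(\varsigma rw')$ by \eqref{wL}. It therefore suffices to bound each remaining symbol by $r^9(\rho'+T)$ when the high factor is $X$ or $Q$, and by $r^9\vartheta'$ when it is $u_1$.

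For $G_X$ and $u\cdot\nabla Q$ this is immediate. The symbol is $O(\rho')$ if the velocity is low, and $|\xi''\cdot\hat u'|\lesssim r(T|\hat X'|+|\hat u_1'|)$ if it is high.

For $R$, let $\xi^u$ be the frequency of the velocity, so that the symbol is $\pm\xi^u\times\xi$. After multiplication by $|k|/(\rho q)$, the coefficient of $\hat u_\perp$ is $O(|\xi^u|)=O(r(\rho'+T))$. Since $|l^u|\lesssim r\rho$, the coefficient of $\hat u_1$ is
\[
\frac{|k|}{\rho q}|\eta^ul-l^u\eta|\lesssim|\eta^u|+r|k|.
\]
This is $O(r^2\vartheta')$ if $u_1$ is high, and $O(r^2(\rho'+T))$ if $u_1$ is low.

For $G_1$, incompressibility lets us move the derivative to the output frequency $\xi$. (The advecting velocity remains divergence free after $v\vec e_1$ is removed from it.) By \eqref{proj}, the symbol to be bounded is
\[
\varkappa=|k|+a^3/q^2\quad\text{if }k\ne0,\qquad\quad\varkappa=\rho/\tau\quad\text{if }k=0.
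\]
Certainly $\varkappa\lesssim\rho\lesssim r(\rho'+T)$. We check that $\varkappa\lesssim r^5\vartheta'$ in four cases.
\begin{itemize}
\item If $k\ne0$ and $k'\ne0$, then $\varkappa\lesssim a\lesssim ra'\le r\vartheta'$.
\item If $k=0$ and $k'\ne0$, then $\varkappa\le|\eta|/\la t\ra+a\lesssim|\eta'|+ra'\lesssim r\vartheta'$.
\item If $k=k'=0$, then $\varkappa\lesssim r^3(\rho'+T)/\tau'\le r^3\vartheta'$.
\item If $k\ne0$ and $k'=0$, then $\la k\ra\le r\lesssim r\vartheta'$. When $|\eta'|\ge q$, also $a^3/q^2\le q\le\vartheta'$. When $|\eta'|<q$, we have $|k|t\le r+|\eta''|\le r+2q$, so $\la t\ra\lesssim rq$. Then $a^2/q\le\la k\ra m/q+m/T\lesssim r^2m/\la t\ra$, and
\[
\frac{a^3}{q^2}\le\min\Big(a,\frac{a^2}q\Big)\lesssim r^2\frac m\tau\lesssim r^5\frac{m'}{\tau'}\le r^5\vartheta'.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{phase1}]
Let $\tilde\nn$ solve $(\partial_t-k\partial_\eta+\frac12d)\tilde\nn=\ff$ with $\tilde\nn(0)=\nn(0)$. We claim that $\nn\lesssim\tilde\nn$. For $k\ne0$ this follows from Proposition \ref{energy}. For $k=0$ the matrix $\mathcal A$ conserves $|\hat X|$, so $w|\hat X|+|\hat Q|\lesssim\tilde\nn$. Moreover,
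\[
(\partial_t+\nu p)\hat u_1=-\hat u_2-\hat G_1,\qquad e^{-\nu p(t-t')}\tilde\nn(t')\le\tilde\nn(t),\qquad \tau(t)\ge\max(t,\tau(t'))
\]
for $t'\le t$. Duhamel's formula gives $w|\hat u_1|/\tau\lesssim\tilde\nn$, which proves the claim.

Put $d_T=d+1/T$. The weight $\la\xi\ra_t$ is constant along characteristics, and the growth of $\varphi$ is absorbed by \eqref{dlow} if $c_0$ is small. An $L^2$ estimate for $\sA\tilde\nn$ and Gr\"onwall's inequality on $[0,T]$ give
\[
\cB\lesssim\ep+\|d_T^{-1/2}\sA\ff\|_{L^2_tL^2}.
\]
By \eqref{dlow},
\[
\varsigma\lesssim(\lambda Td_T)^{1/2},\qquad |k|^{1/2}\lesssim\lambda^{1/2}\nu^{-1/4}d^{1/2},\qquad \nu|\xi|\le\nu^{1/2}d^{1/2}.
\]
We use the middle bound twice, once on each side of the convolution with $\cV$, which preserves $k$. Lemmas \ref{high} and \ref{forcing}, together with \eqref{LV}, yield
\[
\cB\lesssim\ep+\big(\lambda^{1/2}T^2+\lambda\nu^{-1/2}T^{1/2}+\nu^{1/2}T^{7/2}\big)\cB^2\lesssim\ep+\lambda^3T^2\cB^2.
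\]
By \eqref{boot1}, $\cB\lesssim\ep$. Lemma \ref{low} bounds $\|\nabla U\|_{L^\infty}$, so the solution reaches time $T$.
\end{proof}

Lemma \ref{low} and \eqref{agmon} now give all the bounds of Theorem \ref{main} for $t\le T$. At time $T$ we have
\begin{equation}\label{atT}
\begin{gathered}
\|(X_0,Q_0)\|_{H^{99}}+T^{-1}\|v\|_{H^{98}}+T^{-99}\|U\|_{H^{98}}\lesssim\ep,\\
\|\one_{k\ne0}\nn\|_{L^2}+\|U_{\neq}\|_{L^2}\lesssim\ep e^{-c_0\nu^{1/3}T}.
\end{gathered}
\end{equation}

\subsection{Zero modes analysis}\label{zero}

In this subsection all functions depend on $(t,y,z)$, $\xi=(\eta,l)$, and $n=80$. We consider, for $t\in[T,T']$,
\begin{equation}\label{2d}
(\partial_t+u_\perp\cdot\nabla-\nu\Delta)X+(\nabla P',0)=N(0,b,-u_3)+f,\qquad \nabla\cdot u_\perp=0.
\end{equation}
We assume that $\sup_t\|X\|_{H^n}\le\ep_1:=c_*\nu^{2/3}$, where $c_*$ is a small constant.

\begin{lemma}\label{nf}
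$\|X\|_{L^\infty_tH^n}+\nu^{1/2}\|\nabla X\|_{L^2_tH^n}\lesssim\|X(T)\|_{H^n}+\|f\|_{L^1_tH^n}$.
\end{lemma}

\begin{proof}
Expand $\hat X=\sum_{\sigma=\pm}z_\sigma E_\sigma$ in the orthonormal vectors
\[
E_\sigma=2^{-1/2}\big(il/|\xi|,\,-i\eta/|\xi|,\,\sigma\big).
\]
The linear inviscid equation becomes $\dot z_\sigma=iN\sigma\eta|\xi|^{-1}z_\sigma$. For a triad $\xi_1+\xi_2+\xi_3=0$ with signs $\sigma_j$, put
\[
s_j=\sigma_j|\xi_j|,\qquad \Sigma=s_1+s_2+s_3,\qquad D=\eta_1l_2-l_1\eta_2,\qquad \Phi=\sum_j\frac{\eta_j}{s_j},\qquad c_j=\frac{l_j^2}{s_j^3}.
\]
In $\la u_\perp\cdot\nabla X,X\ra_{H^n}$, the coefficient of $z_{\sigma_1}(\xi_1)z_{\sigma_2}(\xi_2)z_{\sigma_3}(\xi_3)$ is a constant times
\[
\frac D{|\xi_1|}\big(E_{\sigma_2}(\xi_2)\cdot E_{\sigma_3}(\xi_3)\big)\la\xi_3\ra^{2n}=\frac{D\,\Sigma\,(\Sigma-2s_1)}{4|\xi_1||\xi_2||\xi_3|}\la\xi_3\ra^{2n}.
\]
We sum over the six permutations, noting that $D$ is alternating. We may then restrict to $|\xi_1|\le|\xi_2|\le|\xi_3|=:\varrho$, and the coefficient becomes a constant times
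\begin{equation}\label{Gamma}
\Gamma=\frac{D\,\Sigma}{|\xi_1||\xi_2||\xi_3|}\sum_{\rm cyclic}s_1\big(\la\xi_2\ra^{2n}-\la\xi_3\ra^{2n}\big).
\end{equation}
This is the analogue of the factorization for helical modes in \cite{Wal}. Note that $|\xi_2|\ge\varrho/2$. With $r=\la\xi_1\ra$, Lemma \ref{triad} states that $\Gamma=0$ unless $\varrho\ge1$, and that
\begin{equation}\label{Gb}
|\Gamma|\lesssim r\varrho^{2n},\qquad |\Gamma|\lesssim r^8\varrho^{2n+3/2}\big(|c_1-c_2|+|c_1-c_3|+|\Phi|\big)^{1/2}.
\end{equation}

Put $\mu=\nu^{2/3}\varrho$ and $\kappa=\min(\mu^{-1/2},\mu^{1/2}/|\Phi|)$. We claim that
\begin{equation}\label{tri}
\int\kappa\,|\Gamma|\,\varrho^{-2n-3/2}\,|f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)|\lesssim\|r^{10}f_1\|_{L^2}\|f_2\|_{L^2}\|f_3\|_{L^2}.
\end{equation}
For fixed $\xi_3$ and $l_1$, the function $\eta_1\mapsto\Phi$ is smooth away from at most two points, with derivative $c_1-c_2$. This derivative either vanishes identically or has at most six zeros, since its zeros satisfy $l_1^4|\xi_2|^6=l_2^4|\xi_1|^6$. Changing variables on each interval of monotonicity gives $\int\kappa^2|c_1-c_2|\,d\eta_1\lesssim1$. Also $\kappa^2|\Phi|\le1$. Hence
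\[
\sup_{\xi_3}\int\kappa^2r^{-4}\big(|c_1-c_2|+|\Phi|\big)\,d\xi_1\lesssim1.
\]
The same argument applies to $|c_1-c_3|$ with $\xi_2$ fixed, since $\mu\approx\nu^{2/3}|\xi_2|$. Now \eqref{tri} follows from \eqref{Gb} and the Cauchy--Schwarz inequality.

Split the cubic term into three parts. If $\varrho>\nu^{-1/6}$, then $|\Gamma|\lesssim r\nu^{1/3}\varrho^{2n+2}$. If $\varrho\le\nu^{-1/6}$ and $|\Phi|\le\mu$, then $1=\nu^{1/3}\varrho^{1/2}\kappa$. By Young's inequality and \eqref{tri}, respectively, these two parts are $O(\nu^{1/3}\ep_1\|\nabla X\|_{H^n}^2)$.

On the remaining set, let $\mathcal C$ be the cubic form obtained by dividing the coefficient by $iN\Phi$. There $|\Phi|^{-1}=\nu^{-1/3}\varrho^{-1/2}\kappa$. By \eqref{tri}, this form is bounded with constant $\nu^{-1/3}$ when its first argument is in $H^{10}$ and the other two share the weight $\varrho^{2n+1}$. As $\varrho\le\nu^{-1/6}$,
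\[
|\mathcal C|\lesssim\nu^{-1/2}\ep_1\|X\|_{H^n}^2\ll\|X\|_{H^n}^2.
\]
In $\dot{\mathcal C}$, the oscillation of the $z_\sigma$ reproduces the third part of the cubic term. The viscosity, the nonlinearity and the force contribute at most a constant times
\[
\nu^{1/2}\ep_1\|\nabla X\|_{H^n}^2,\qquad \nu^{-1/3}\ep_1^2\|\nabla X\|_{H^n}^2,\qquad \nu^{-1/2}\ep_1\|X\|_{H^n}\|f\|_{H^n},
\]
respectively. For the nonlinearity we used $\|u_\perp\cdot\nabla X\|_{H^{10}}\lesssim\ep_1^2$ in the first argument, and $\|u_\perp\cdot\nabla X\|_{H^n}\lesssim\ep_1\|\nabla X\|_{H^n}$ in the other two. Altogether,
\[
\frac d{dt}\Big(\frac12\|X\|_{H^n}^2-\mathcal C\Big)+(1-Cc_*)\nu\|\nabla X\|_{H^n}^2\lesssim\|X\|_{H^n}\|f\|_{H^n},
\]
and the lemma follows.
\end{proof}

The next lemma will be applied to the streak and to the PV.

\begin{lemma}\label{scalar}
Assume in addition that $\sup_t\|f\|_{H^n}\le\nu^2$. If $(\partial_t+u_\perp\cdot\nabla-\nu\Delta)\phi=\dv G$ and $1\le j\le70$, then
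\[
\|\phi\|_{L^\infty_tH^j}+\nu^{1/2}\|\nabla\phi\|_{L^2_tH^j}\lesssim\|\phi(T)\|_{H^j}+\nu^{-1/2}\|G\|_{L^2_tH^j}.
\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the indicator of $\{|\eta|>\nu^{2/3}\}\cup\{l=0\}$. Define a truncated displacement by
\[
\hat\zeta=N^{-1}(l/\eta,-1)\,\mathsf P\hat b.
\]
Since $\hat u_2=-l\hat u_3/\eta$, the equation for $b$ gives
\[
(\partial_t+\nu p)\hat\zeta=\mathsf P\hat u_\perp+N^{-1}(l/\eta,-1)\,\mathsf P\big(\hat f_b-\widehat{u_\perp\cdot\nabla b}\big).
\]
In $L^2(d\eta)$, the function $\one_{|\eta|>\nu^{2/3}}/\eta$ has norm $O(\nu^{-1/3})$, and $\one_{|\eta|\le\nu^{2/3}}$ has norm $O(\nu^{1/3})$. By the Cauchy--Schwarz inequality,
\begin{align*}
\|\zeta\|_{W^{72,\infty}}&\lesssim\nu^{-1/3}\ep_1,\\
\|u_\perp-\partial_t\zeta\|_{W^{70,\infty}}&\lesssim\nu^{1/3}\ep_1+\nu^{-1/3}(\ep_1^2+\nu^2+\nu\ep_1)\lesssim c_*\nu.
\end{align*}
For a vector field $Y$ put
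\[
B(Y;\phi_1,\phi_2)=\sum_{|\iota|\le j}\la[\partial^\iota,Y\cdot\nabla]\phi_1,\partial^\iota\phi_2\ra,
\]
so that $|B|\lesssim\|Y\|_{W^{j,\infty}}\|\nabla\phi_1\|_{H^{j-1}}\|\nabla\phi_2\|_{H^{j-1}}$. The energy
\[
\mathcal E=\frac12\sum_{|\iota|\le j}\|\partial^\iota\phi\|_{L^2}^2+B(\zeta;\phi,\phi)
\]
is equivalent to $\|\phi\|_{H^j}^2$, and
\[
\dot{\mathcal E}+c\nu\|\nabla\phi\|_{H^j}^2\le C\|G\|_{H^j}\|\nabla\phi\|_{H^j}-B(u_\perp-\partial_t\zeta;\phi,\phi)+B(\zeta;\partial_t\phi,\phi)+B(\zeta;\phi,\partial_t\phi).
\]
In the last two terms insert $\partial_t\phi=\dv(\nu\nabla\phi+G)-u_\perp\cdot\nabla\phi$, and integrate the divergence by parts. These terms are at most a constant times
\[
\nu^{-1/3}\ep_1\big((\nu+\ep_1)\|\nabla\phi\|_{H^j}+\|G\|_{H^j}\big)\|\nabla\phi\|_{H^j}.
\]
All terms quadratic in $\nabla\phi$ are absorbed when $c_*$ is small. Thus $\dot{\mathcal E}+c'\nu\|\nabla\phi\|_{H^j}^2\lesssim\nu^{-1}\|G\|_{H^j}^2$.
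\end{proof}

\subsection{Non-zero modes analysis for $t\ge T$}\label{late}

We now finish the proof of Theorem \ref{main}. Let $c_1\le c_0/2$ be a constant to be fixed. Assume that on $[T,T']$
\begin{gather}
\|U_{\neq}\|_{L^2}\le\ep e^{-c_1\nu^{1/3}t},\qquad \|\nabla U_{\neq}\|_{L^\infty}\le1,\label{B1}\\
\|X_0\|_{H^{80}}+\|\partial_yv\|_{H^3}+\nu\|v\|_{H^{70}}\le\lambda\ep.\label{B2}
\end{gather}
By Section \ref{short}, these inequalities are strict at $t=T$. We will improve all of them. For $t\ge T$ we have $\nu^{1/3}t\ge\lambda^2$, so any fixed power of $\nu^{-1}$ or of $t$ can be absorbed by slightly reducing an exponential rate.

\medskip\noindent\textbf{Step 1: consequences of the assumptions.}
By \eqref{B2}, $\|v\|_{H^{70}}\le\nu^{-1/3}$ and $\|\partial_yv\|_{H^3}\le\nu^{2/3}$. Interpolation gives $\|\partial_yv\|_{H^{11}}\lesssim\nu^{2/3-8/66}\le\nu^{1/2}$. By \eqref{agmon}, the function $\mathcal W=\rho^{10}(|\hat v|+T|\hat X_0|)$ satisfies
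\begin{equation}\label{delta}
\|\mathcal W\|_{L^1}\lesssim\delta:=\nu^{1/12}.
\end{equation}
In particular $\|\nabla U\|_{L^\infty}\lesssim1$. The usual energy estimate gives
\[
\frac d{dt}\|U\|_{H^{98}}^2+\nu\|\nabla U\|_{H^{98}}^2\lesssim\|U\|_{H^{98}}^2.
\]
Splitting frequencies at $\rho=C\nu^{-1/2}$, we get
\[
\frac d{dt}\|U\|_{H^{98}}^2+\|U\|_{H^{98}}^2\lesssim\nu^{-98}\|U\|_{L^2}^2.
\]
With \eqref{atT}, \eqref{B1} and \eqref{B2}, this yields $\|U\|_{H^{98}}\le\nu^{-51}\ep$. Interpolating with \eqref{B1},
\begin{equation}\label{tiny}
\|U_{\neq}\|_{H^{90}}\le\nu^{10}\ep e^{-c_1\nu^{1/3}t/20},\qquad \cR:=\|U_{\neq}\|_{H^4}^2\le\nu^{10}\ep e^{-\frac32c_1\nu^{1/3}t}.
\end{equation}
This improves the second bound in \eqref{B1}.

\medskip\noindent\textbf{Step 2: the zero modes.}
The triple $X_0$ solves \eqref{2d} with $f=-(u_{\neq}\cdot\nabla X_{\neq})_0$. By \eqref{B2} and \eqref{tiny}, Lemmas \ref{nf} and \ref{scalar} apply. The first gives
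\[
\|X_0\|_{L^\infty_tH^{80}}+\nu^{1/2}\|\nabla X_0\|_{L^2_tH^{80}}\lesssim\ep.
\]
By incompressibility $u_{2,0}$ has zero average in $z$. Hence $v$ satisfies the equation of Lemma \ref{scalar} with
\[
G=-(0,\partial_z^{-1}u_{2,0})-(u_{\perp,\neq}u_{1,\neq})_0,\qquad \|G\|_{L^2_tH^{70}}\lesssim\nu^{-1/2}\ep.
\]
Therefore
\[
\|v\|_{L^\infty_tH^{70}}+\nu^{1/2}\|\nabla v\|_{L^2_tH^{70}}\lesssim\ep/\nu.
\]
By \eqref{pv}, $Q_0$ satisfies the same equation, with $G$ given by the $(y,z)$ components of
\[
-(u_{\neq}Q_{\neq})_0-\frac{2\nu}N\sum_j(\partial_jb\,\partial_j\omega)_0 .
\]
By \eqref{delta} and \eqref{tiny},
\[
\|G\|_{L^2_tH^3}\lesssim\nu\delta\|\nabla b_0\|_{L^2_tH^3}+\nu\ep\lesssim\nu^{1/2}\ep.
\]
So $\|Q_0\|_{H^3}\lesssim\ep$. Also $\|R_0\|_{H^3}\lesssim\ep$, and \eqref{dyu} gives $\|\partial_yv\|_{H^3}\lesssim\ep$. This proves \eqref{m2} and improves \eqref{B2}.

\medskip\noindent\textbf{Step 3: the non-zero modes.}
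In this step all functions of $\xi$ attached to $U_{\neq}$ are restricted to $k\ne0$, and $\|\cdot\|$ is the $L^2$ norm. In interactions with a zero mode, $\xi''$ is the frequency of the zero mode and $r=\la\xi''\ra$. Put
\[
\cN=|\hat U|_\Lambda+|\hat Q|,\qquad \cD^2=\|d^{1/2}\nn\|^2+T\cR^2.
\]
Then $|\hat X|\lesssim\cN$ and $|\hat u_1|\lesssim T^{1/2}\cN$. By \eqref{coer}, $\cN\lesssim\nn+J_R$.

By \eqref{RS} and \eqref{shift}, the part of $J_R$ that is linear in $U_{\neq}$ is $O(\cN*(\rho^{-8}\mathcal W))$. Therefore, for each of the weights $\mathsf w=1$, $\rho$, $(|k|/h)^{1/2}$,
\begin{equation}\label{JR}
\|\mathsf wJ_R\|\lesssim\delta\|\mathsf w\cN\|+T^{1/2}\cR,\qquad\text{and so}\qquad\|\mathsf w\cN\|\lesssim\|\mathsf w\nn\|+T^{1/2}\cR.
\end{equation}
Together with \eqref{dlow}, this gives
\begin{equation}\label{ND}
\nu^{1/3}\|\cN\|^2+\nu\|\rho\cN\|^2+\lambda^{-1}\big\|(|k|/h)^{1/2}\cN\big\|^2\lesssim\cD^2.
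\end{equation}
We integrate Proposition \ref{energy} in $\xi$ and estimate the right side. By \eqref{JR}, the term with $J_R$ is $O(\delta\lambda\cD^2+T^{1/2}\cR\|\nn\|)$. The terms of $F$ and $F_Q$ that are quadratic in the non-zero modes contribute $O(T^{1/2}\cR\|\nn\|)$.

It remains to treat the terms with one zero mode. With $G=u_{\perp,\neq}\cdot\nabla v$, the terms of $F$ containing $v$ are
\[
-\PP(v\partial_xU_{\neq}+G\vec e_1)=-v\partial_xU_{\neq}-\PP(G\vec e_1)+\nabla\Delta^{-1}\partial_xG.
\]

\emph{Transport by the streak.} Let $Z=(U_{\neq},Q_{\neq})$. Since $v\partial_x$ is antisymmetric, the term $-v\partial_xZ$ contributes $-\la[\sM,v\partial_x]Z,Z\ra$. The mean value theorem, \eqref{symbol} and \eqref{shift} give
\[
\big|\big\la(\sM(\xi)-\sM(\xi'))\hat Z(\xi'),\hat Z(\xi)\big\ra\big|\lesssim r^4(hh')^{-1/2}\cN\cN'.
\]
The contribution is thus $O(\delta\|(|k|/h)^{1/2}\cN\|^2)=O(\delta\lambda\cD^2)$.

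\emph{The terms containing $G$.} By \eqref{proj} and \eqref{cap}, their $\ee^{1/2}$ norm is at most a constant times
\[
\big(|k|/h+\nu^{4/3}p\big)\Lambda^{1/2}|\hat G|\lesssim\big(|k|/h+\nu p\big)\,\cN*(\rho^{-8}\mathcal W).
\]
They also contribute $O(\delta\lambda\cD^2)$.

\emph{The terms with coefficient $X_0$ or $Q_0$.} These are
\[
\PP\big(u_{\perp,0}\cdot\nabla U_{\neq}+u_{\perp,\neq}\cdot\nabla(0,X_0)\big),\qquad u_{\perp,0}\cdot\nabla Q_{\neq},\qquad u_{\perp,\neq}\cdot\nabla Q_0.
\]
By \eqref{proj}, \eqref{shift} and Step 2, they contribute
\[
O\big((\|\rho^2\hat X_0\|_{L^1}+\|\nabla Q_0\|_{L^\infty})\|\rho\cN\|\|\cN\|\big)=O(\ep\nu^{-2/3}\cD^2).
\]

\emph{The term $S$.} By \eqref{RS}, its part that is linear in $U_{\neq}$ is $O(\nu\rho\,(\rho\cN)*\mathcal W)$. It contributes $O(\delta\cD^2)$.

Since $\delta\lambda$ and $\ep\nu^{-2/3}$ are small, we conclude that
\[
\frac d{dt}\|\nn\|^2+c_2\nu^{1/3}\|\nn\|^2\lesssim\nu^{-1}\cR^2,
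\]
with $c_2>0$ independent of $c_1$. Choose $c_1=\min(c_0/2,c_2/4)$. Then \eqref{atT} and \eqref{tiny} give $\|\nn\|\lesssim\ep e^{-\frac32c_1\nu^{1/3}t}$. By \eqref{JR},
\[
\|U_{\neq}\|_{L^2}\lesssim T^{1/2}\|\cN\|\lesssim T^{1/2}\ep e^{-\frac32c_1\nu^{1/3}t}\ll\ep e^{-c_1\nu^{1/3}t}.
\]
This improves \eqref{B1}.

\medskip\noindent\textbf{Step 4: conclusion.}
By continuity, the solution is global and the bounds above hold for all $t\ge T$. Estimate \eqref{m1} follows from \eqref{B1} with $c=c_1/2$. The $L^\infty$ bound follows from \eqref{m2}, \eqref{agmon} and \eqref{tiny}. Finally, $\|\nabla U_0\|_{H^1}^2$ is integrable in time by Step 2, and its derivative is bounded by the equation. So it tends to zero, and \eqref{agmon} and \eqref{tiny} give $\|U(t)\|_{L^\infty}\to0$. This proves Theorem \ref{main}.\qed

\section{The wave--shear coupled lift-up effect}\label{liftup}

We prove Theorem \ref{lower} by placing the data at the frequencies $|\eta|\le\nu$, where the lift-up operator of \cite{Yao} is largest. Fix an even Schwartz function $\phi$ with $\phi(0)=1$, $\hat\phi\ge0$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. Take
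\[
u_{1,\rm in}=b_{\rm in}=0,\qquad u_{2,\rm in}=M\nu\,\phi(\nu y)\cos z,\qquad u_{3,\rm in}=-M\nu^2\phi'(\nu y)\sin z.
\]
Choose $M$ so that $\|U_{\rm in}\|_{H^{100}}=\ep$. Then $M\approx\nu^{-1/2}\ep\lesssim\lambda^{1/2}$. The solution is independent of $x$. It is global and smooth, because $X$ solves the 2D Boussinesq system with full dissipation and $v$ solves a linear transport--diffusion equation.

Let $(v^\ell,X^\ell)$ be the solution of the linearized problem. Its spectrum lies in $\{|\eta|\le\nu,\ l=\pm1\}$. We have $|\hat X^\ell|\lesssim|\hat u_{2,\rm in}|$, $|\hat u_3^\ell|\le\nu|\hat u_2^\ell|$, and
\[
\hat v^\ell(t)=-e^{-\nu pt}\,\hat u_{2,\rm in}\int_0^t\cos(Nt'\eta/|\xi|)\,dt'.
\]
Put $t_1=\nu^{-1}/(1+N)$. For $t\le t_1$,
\begin{gather*}
\|\nabla X^\ell\|_{L^\infty}\lesssim M\nu,\qquad \|\nabla v^\ell\|_{L^\infty}\lesssim M,\\
\|u_\perp^\ell\cdot\nabla X^\ell\|_{L^2}\lesssim M^2\nu^{5/2},\qquad \|u_\perp^\ell\cdot\nabla v^\ell\|_{L^2}\lesssim M^2\nu^{3/2}.
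\end{gather*}
The argument of the cosine has modulus at most $1$, and $\hat u_{2,\rm in}\ge0$. Hence $|v^\ell(t_1,0,0)|\gtrsim M$. By the gradient bound, $|v^\ell(t_1)|\gtrsim M$ on a disc whose radius is independent of $M$ and $\nu$.

Energy estimates for the differences give
\begin{align*}
\frac d{dt}\|X-X^\ell\|_{L^2}&\lesssim M\nu\|X-X^\ell\|_{L^2}+M^2\nu^{5/2},\\
\frac d{dt}\|v-v^\ell\|_{L^2}&\lesssim(1+M)\|X-X^\ell\|_{L^2}+M^2\nu^{3/2}.
\end{align*}
It follows that
\[
\|(v-v^\ell)(t_1)\|_{L^2}\lesssim e^{CM}M^2\nu^{1/2}\ll M.
\]
Comparing $L^2$ norms on the disc yields $\|v(t_1)\|_{L^\infty}\gtrsim M\approx\nu^{-1/2}\ep$.\qed

\appendix
\section{Bounds on the triad coefficient}\label{app}

We use the notation of the proof of Lemma \ref{nf}.

\begin{lemma}\label{triad}
The coefficient \eqref{Gamma} vanishes unless $\varrho\ge1$, and it satisfies \eqref{Gb}.
\end{lemma}

\begin{proof}
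If all $l_j$ vanish, then $D=0$. So we may assume that some $l_j\ne0$, and then $\varrho\ge1$. Put
\[
\Pi=(s_1-s_2)(s_2-s_3)(s_3-s_1).
\]
The cyclic sum in \eqref{Gamma} equals $\pm\Pi$ times the second divided difference of $(1+s^2)^n$ at $s_1,s_2,s_3$. This divided difference is $O(\varrho^{2n-2})$. As $|D|\le|\xi_1||\xi_2|$,
\begin{equation}\label{GP}
|\Gamma|\lesssim|\Sigma|\,|\Pi|\,\varrho^{2n-3}.
\end{equation}
Since $|\xi_3|-|\xi_2|\le|\xi_1|$, either $|s_2-s_3|\le r$ or $|\Sigma|\le2r$. This proves $|\Gamma|\lesssim r\varrho^{2n}$.

Put $\Delta_c=|c_1-c_2|+|c_1-c_3|$ and $\theta=\varrho\Delta_c+|\Phi|$. Observe that $|c_j|\ge\varrho^{-3}$ whenever $l_j\ne0$. The second bound in \eqref{Gb} follows from the first in each of the following cases.
\begin{itemize}
\item Some $l_j$ vanishes. Then $\Delta_c\ge\varrho^{-3}$.
\item No $l_j$ vanishes and $\varrho\ge2r^3$. Then $\Delta_c\ge|c_1|-|c_3|\ge r^{-3}-\varrho^{-1}\ge\varrho^{-1}$.
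\item $\theta\ge1$. Then $\Delta_c+|\Phi|\ge\varrho^{-1}$.
\end{itemize}
Assume now that no $l_j$ vanishes, $\varrho<2r^3$ and $\theta<1$. Write $x_j=\eta_j/s_j\in[-1,1]$, so that $\Phi=\sum x_j$ and $c_js_j=1-x_j^2$. Since $\sum\eta_j=0$,
\[
\Phi-\sum_jx_j^3=\sum_jc_j\eta_j=O(\varrho\Delta_c).
\]
The polynomial $\sum x_j^3-3x_1x_2x_3$ is divisible by $\Phi$. Hence $|x_1x_2x_3|\lesssim\theta$. Moreover,
\[
c_2(s_2-s_3)=x_3^2-x_2^2+(c_3-c_2)s_3=(x_3-x_2)(\Phi-x_1)+O(\varrho\Delta_c).
\]
So $|s_2-s_3|\lesssim\varrho^3(|x_1|+\theta)$, and similarly for the other two pairs. Multiplying the three bounds gives
\[
|\Pi|\lesssim\varrho^9(|x_1x_2x_3|+\theta)\lesssim\varrho^9\theta.
\]
By \eqref{GP}, $|\Gamma|\lesssim\varrho^{2n+7}\theta$. We multiply this by the first bound in \eqref{Gb} and use $\varrho<2r^3$:
\[
|\Gamma|^2\lesssim r\varrho^{4n+8}(\Delta_c+|\Phi|)\lesssim r^{16}\varrho^{4n+3}(\Delta_c+|\Phi|).\qedhere
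\]
\end{proof}

\end{document}
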